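# Closed points of the projective plane as set-theoretic complete intersections

Claude

*Autonomous unpublished manuscript*

**Table of contents**

0 Introduction
1 General results
2 The construction over $K((\varepsilon))$
3 Applications
4 Further topics
References

## 0 Introduction

A closed subset of projective space is a set-theoretic complete intersection if it is the zero set of as many forms as its codimension. Hellus begins his work on Matlis duals of local cohomology [He] with some open questions on this notion, for which he refers to Lyubeznik's survey [Ly]. The first one asks whether every closed point of $\mathbf P^2_{\mathbf Q}$ is a set-theoretic complete intersection.

Local cohomology does not decide this, since the only relevant module vanishes by the Hartshorne–Lichtenbaum theorem. The difficulty lies in the ground field. By the method of Kneser [Kn] and Eisenbud–Evans [EE], two equations suffice for a subset of $\mathbf P^2$ that contains a rational point. A closed point of degree $d>1$ is a Galois orbit of $d$ geometric points, and none of them may be preferred. In positive characteristic Frobenius removes the difficulty, in the spirit of [CN] and [Ha]; see 1.1.3. In characteristic zero, to my knowledge, the answer was not known even over $\mathbf Q_p$ or $\mathbf C((t))$.

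We answer the question affirmatively over all large fields. A field $K$ is *large* if every $K$-variety with a $K((\varepsilon))$-point has a $K$-point; see [Po1] for equivalent definitions. Examples are real closed fields, pseudo-algebraically closed fields, and fraction fields of henselian local domains of positive dimension [Po1], [Po2]. In particular all local fields are large.

The field $\mathbf Q$ is not large, and **the question over $\mathbf Q$ itself is not settled here**. We do show that there is no obstruction at any place of $\mathbf Q$, and none coming from the degrees of field extensions.

**Main results**

For $d\ge1$ set
$$a=1+\binom{d+2}{2},\qquad b=2da^2,\qquad m=2a^3,\qquad\text{so that } md=ab .$$

**(2.3.1 Theorem)** Let $K$ be an infinite field and $Z\subseteq\mathbf P^2_K$ a finite étale subscheme of degree $d$. Over $K((\varepsilon))$ there are a smooth curve $V(F)$ of degree $a$ and a form $G$ of degree $b$ that cuts out the divisor $mZ$ on $V(F)$.

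**(3.1.2 Theorem)** Over a large field, every nonempty closed subset of $\mathbf P^2$ is the zero set of two forms. In particular, every closed point is a set-theoretic complete intersection.

**(3.2.1 Corollary, for $\mathbf Q$)** Let $P$ be a closed point of $\mathbf P^2_{\mathbf Q}$. Then $P$ is a set-theoretic complete intersection over $\mathbf R$ and over every $\mathbf Q_p$. It also becomes one over a totally real number field over which it is still a single closed point. The degrees of the number fields over which it becomes one have greatest common divisor $1$.

**(3.3.1 Corollary)** Over a large field, every locally complete intersection curve in $\mathbf P^3$ is the intersection of three surfaces, whether or not it has a rational point.

The proof runs as follows. Rescaling one coordinate by $\varepsilon$ moves $Z$ close to a rational line. We add further rational lines and smooth the resulting nodal curve. The smoothing parameters at the nodes of a spanning tree make the curve pass through $Z$. Those at the remaining nodes, whose number is the genus, make the class of $mZ-bH$ trivial, where $H$ is the class of a line.

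Twisting a line bundle by components of a degenerate fibre is a standard device in the theory of limit linear series [EH]. So is the dependence of the limit on the smoothing parameters; see for example [EM]. The additional point here is a choice of twist for which no roots have to be extracted, so that everything stays defined over $K$.

**Notation**

Zero sets are taken over an algebraic closure. On $\mathbf P^2$ we use coordinates $x_0,x_1,x_2$ and put $x=x_1/x_0$, $y=x_2/x_0$. An affine equation also stands for the projective closure of the curve it defines. For a local ring, $D$ denotes the Matlis dual functor.

## 1 General results

### 1.1 Points on curves

**1.1.1 Remark**

Let $K$ be infinite and let $Z\subseteq\mathbf P^2_K$ be finite étale of degree $d$. Choose coordinates such that $x_0$ does not vanish on $Z$ and $x$ separates the geometric points of $Z$. Then
$$Z=V\big(f(x),\ y-h(x)\big),$$
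where $f\in K[x]$ is monic and separable of degree $d$, and $\deg h<d$. Over $K((\varepsilon))$, the scheme $Z$ is projectively equivalent to
$$Z_\varepsilon=V\big(f(x),\ y-\varepsilon h(x)\big).$$
We put $Z_0=V(f(x),y)$.

**1.1.2 Lemma**

Let $X=V(F)$ be a smooth plane curve over a field and $Z$ an effective divisor on $X$. If $\mathcal O_X(mZ)\cong\mathcal O_X(b)$, then some form $G$ of degree $b$ cuts out $mZ$ on $X$.

Proof:
The divisor $mZ$ is the zero scheme of a section of $\mathcal O_X(b)$. This section lifts to a form, because line bundles on $\mathbf P^2$ have no first cohomology. ∎

The following easy observation is included to cover inseparable points.

**1.1.3 Remark**

Over an infinite field of characteristic $p>0$, every nonempty finite subset of $\mathbf P^2$ is the zero set of two forms.

Proof:
We may pass to the perfect closure, since high $p$-th powers of forms over it have coefficients in the original field. Write the set as in 1.1.1. Choose a power $n\ge d$ of $p$ and let $h_1$ be the remainder of $h^n$ modulo $f$. In the affine plane, $f$ and $y^n-h_1$ define the set. On the line $x_0=0$ their homogenizations restrict to $x_1^d$ and $x_2^n$, which have no common zero. ∎

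### 1.2 A weighted complete graph

Put $r=d+1$ and $s=r(r+1)/2$, so that $a=s+1$. Consider the complete graph on the vertices $0,\dots,s$. Its edges are the pairs $q=(i,j)$ with $i<j$.

Assign to each vertex $l>r$ a parent $p(l)\in\{1,\dots,r\}$ such that each $j\le r$ is the parent of exactly $j-1$ vertices. This is possible because $s-r=r(r-1)/2$. The edges
$$(0,j)\quad(1\le j\le r),\qquad (p(l),l)\quad(r<l\le s)$$
form a spanning tree $\mathcal T$. The number of edges outside $\mathcal T$ is $g=\binom s2$, the genus of a smooth plane curve of degree $a$.

**1.2.1 Lemma**

There are integers $0=k_0<k_1<\dots<k_s$ and, for every edge $q$, positive integers $w_q$ and $e_q$ such that:

(i) $w_q=1$ for $q\notin\mathcal T$.

(ii) $\sum_{l<i}w_{li}-\sum_{j>i}w_{ij}$ equals $b$ for $i\ge1$, and $-sb$ for $i=0$.

(iii) $k_j-k_i=w_{ij}e_{ij}$ for all $i<j$.

(iv) $e_{0j}=1$ for $1\le j\le r$, and $e_q\ge2$ for all other edges $q$.

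Proof:
Put $w_q=1$ outside $\mathcal T$. Let $\delta_i$ be the contribution of these edges to the expression in (ii); then $|\delta_i|\le s$. Define
$$w_{p(l),l}=b-\delta_l\quad(l>r),\qquad w_{0j}=jb-\delta_j-\sum_{p(l)=j}\delta_l\quad(1\le j\le r).$$
Then (ii) holds for $i\ge1$. It follows for $i=0$, because the expressions in (ii) add up to zero.

We have $|w_{0j}-jb|\le s^2$ and $b\ge 2s^2+2$. Hence all weights are positive, $w_{01}\ge2$, and $w_{0,j+1}\ge w_{0j}+2$ for $1\le j<r$.

Put $k_j=w_{0j}$ and $e_{0j}=1$ for $1\le j\le r$. For $l=r+1,\dots,s$ in turn, choose $e_{p(l),l}\ge2$ so large that
$$k_l:=k_{p(l)}+w_{p(l),l}\,e_{p(l),l}\ \ge\ k_{l-1}+2 .$$
Consecutive $k_i$ now differ by at least $2$. For $(i,j)\notin\mathcal T$ put $e_{ij}=k_j-k_i$. Then (iii) and (iv) hold. ∎

## 2 The construction over $K((\varepsilon))$

In this section $K$ is infinite and $Z,f,h$ are as in 1.1.1. We fix numbers $k_i,w_q,e_q$ as in 1.2.1. In 2.1 we construct a family of curves, in 2.2 a line bundle on it, and in 2.3 we select a member of the family.

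### 2.1 Smoothing an arrangement of lines

Choose distinct $c_1,\dots,c_s\in K$ with $f(c_i)\ne0$, and put
$$L_0=y,\qquad L_i=x-c_i+\alpha_iy\quad(1\le i\le s).$$
The $\alpha_i\in K$ are chosen successively so that no three of these lines and the line at infinity pass through one point. At each step only finitely many values are excluded.

Put $\Pi=L_0\cdots L_s$ and $X_0=V(\Pi)$. This is a nodal curve of degree $a$. Its nodes are rational points of the affine plane, and we identify the node $L_i=L_j=0$ with the edge $q=(i,j)$.

Let $S=K[[t_q]]$, with one variable for each edge, and let $\mathfrak t$ be its maximal ideal. Consider
$$F_t=\Pi+\sum_{i<j}t_{ij}\,\frac{\Pi}{L_iL_j}\ \in S[x,y].$$

**2.1.1 Lemma**

Let $q=(i,j)$, and use $\xi=L_j$, $\eta=L_i$ as coordinates at $q$. There are $u,v\in S[[\xi,\eta]]$ and $\tau_q\in\mathfrak t$ such that $F_t$ equals $uv-\tau_q$ up to a unit of $S[[\xi,\eta]]$, and
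$$u\equiv\xi,\quad v\equiv\eta\pmod{\mathfrak t},\qquad \tau_q\equiv-t_q\pmod{\mathfrak t^2}.$$

Proof:
Divide $F_t$ by the unit $\Pi/(L_iL_j)$. The result has the form
$$E=\xi\eta+t_q+\xi\alpha+\eta\beta\qquad\text{with }\alpha,\beta\in\mathfrak tS[[\xi,\eta]].$$
Start with $u=\xi$, $v=\eta$, $\tau_q=0$. Suppose that $E-(uv-\tau_q)$ has coefficients in $\mathfrak t^n$, where $n\ge1$. Write it as $c+\xi\alpha'+\eta\beta'$, with $c\in\mathfrak t^n$ and with $\alpha',\beta'$ having coefficients in $\mathfrak t^n$. Replace $u,v,\tau_q$ by $u+\beta'$, $v+\alpha'$, $\tau_q-c$. The new difference has coefficients in $\mathfrak t^{n+1}$.

This process converges, and its first step can be taken with $c=t_q$. ∎

In particular the $\tau_q$ form a regular system of parameters of $S$. Let $T$ be the torus with one coordinate $\rho_q$ for each edge, and put
$$B=K[T][[\varepsilon]].$$
This is a regular ring, and $\varepsilon$ lies in its Jacobson radical. Define a continuous homomorphism
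$$S\to B,\qquad \tau_q\mapsto\rho_q\,\varepsilon^{e_q}.$$
Let $\mathcal X\subseteq\mathbf P^2_B$ be the flat family of curves defined by the image of $F_t$.

The locus $\varepsilon=0$ in $\mathcal X$ is $X_0\times T$. We denote its components by $\Lambda_i=V(L_i)\times T$. By 2.1.1, the completion of $\mathcal X$ along $\{q\}\times T$ has the coordinate ring
$$A_q=B[[u,v]]/(uv-\rho_q\varepsilon^{e_q}).\tag{1}$$

**2.1.2 Lemma**

The morphism $\mathcal X\to\operatorname{Spec}B$ is smooth outside the sets $\{q\}\times T$. The scheme $\mathcal X$ and the rings $A_q$ are normal.

Proof:
The non-smooth locus is proper over $B$. Each of its components therefore meets $\varepsilon=0$, necessarily in some $\{q\}\times T$. By (1), the Jacobian ideal contains $\varepsilon^{e_q}$ near such a point. So the whole component lies in $\varepsilon=0$, which gives the first assertion.

Thus $\mathcal X$ is a hypersurface in a regular scheme and is regular in codimension one. The same holds for $A_q$, by (1). Serre's criterion gives normality. ∎

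Next we lift $Z_0$ to $\mathcal X$. Put $\mathcal K=K[x]/(f)$. Each $x-c_j$ is a unit in $\mathcal K$.

**2.1.3 Lemma**

There is an element $Y\in B\otimes_K\mathcal K$ such that $\mathcal Z=V(f(x),\,y-\varepsilon Y)$ is a relative Cartier divisor on $\mathcal X$, and
$$Y\equiv\sum_{j=1}^r\frac{\rho_{0j}}{x-c_j}\pmod\varepsilon .\tag{2}$$

Proof:
Regard $F_t$ as a polynomial in $y$ over the $\varepsilon$-adically complete ring $B\otimes_K\mathcal K$. Modulo $\varepsilon$ it has the root $y=0$, and its derivative there is the unit $\prod_{i\ge1}(x-c_i)$. By Hensel's lemma it has a root of the form $\varepsilon Y$.

The scheme $\mathcal Z$ is finite étale over $B$ and lies in the smooth locus of $\mathcal X$ over $B$. So it is a relative Cartier divisor.

By 1.2.1 (iv) and 2.1.1, we have $t_{0j}\equiv-\rho_{0j}\varepsilon$ modulo $\varepsilon^2$ for $1\le j\le r$, and all other $t_q$ vanish modulo $\varepsilon^2$. Hence
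$$0=F_t(x,\varepsilon Y)\equiv\varepsilon\prod_{i\ge1}(x-c_i)\cdot\Big(Y-\sum_{j=1}^r\frac{\rho_{0j}}{x-c_j}\Big)\pmod{\varepsilon^2}.$$
This proves (2). ∎

### 2.2 A twisting sheaf

Let $\mathcal J\subseteq\mathcal O_{\mathcal X}$ be the ideal sheaf of the Weil divisor $\sum_i k_i\Lambda_i$. It is the unit ideal where $\varepsilon\ne0$. Along $\Lambda_i$, away from the nodes, it is generated by $\varepsilon^{k_i}$.

**2.2.1 Lemma**

The sheaf $\mathcal J$ is invertible. For $q=(i,j)$, the ideal $\mathcal JA_q$ is generated by
$$\gamma_q=\varepsilon^{k_i}u^{w_q}=\rho_q^{w_q}\,\varepsilon^{k_j}v^{-w_q}.\tag{3}$$

Proof:
The two expressions agree by (1) and 1.2.1 (iii). By flatness, $\mathcal JA_q$ is a reflexive ideal of the normal ring $A_q$. So it suffices to compare it with $(\gamma_q)$ at primes of height one.

At primes not containing $\varepsilon$, both are the unit ideal. The remaining primes are $(\varepsilon,v)$, which lies over $\Lambda_i$, and $(\varepsilon,u)$, which lies over $\Lambda_j$. At the first, $u$ is a unit and both ideals are generated by $\varepsilon^{k_i}$. At the second, $v$ is a unit and both are generated by $\varepsilon^{k_j}$.

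Since completion is faithfully flat along $\{q\}\times T$, the sheaf $\mathcal J$ is invertible there. ∎

Consider the line bundle
$$\mathcal N=\mathcal J\otimes\mathcal O_{\mathcal X}(m\mathcal Z)\otimes\mathcal O_{\mathcal X}(-b).$$

**2.2.2 Lemma**

There are trivializations $\theta_i$ of $\mathcal N|_{\Lambda_i}$ and constants $\kappa_q\in K^*$ such that, at every node $q=(i,j)$,
$$\theta_j(q)/\theta_i(q)=\kappa_q\,\rho_q^{-w_q}.\tag{4}$$

Proof:
Let $\sigma_i$ be the rational section of $\mathcal J|_{\Lambda_i}$ given by $\varepsilon^{k_i}$. By (3), near $q=(i,j)$ we have
$$\sigma_i=\xi^{-w_q}\gamma_q\ \text{ on }\Lambda_i,\qquad \sigma_j=\rho_q^{-w_q}\eta^{w_q}\gamma_q\ \text{ on }\Lambda_j.\tag{5}$$
Multiply $\sigma_i$ by $x_0^{-b}$ and by the canonical section of $\mathcal O(m\mathcal Z)$. This gives a rational section $\sigma_i'$ of $\mathcal N|_{\Lambda_i}$. Its divisor is $D_i\times T$, where
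$$D_i=\sum_{l<i}w_{li}\,[(l,i)]-\sum_{j>i}w_{ij}\,[(i,j)]-b\,[\infty_i]+\begin{cases}mZ_0&\text{if }i=0,\\0&\text{if }i\ge1.\end{cases}$$
Here $\infty_i$ is the point at infinity of $V(L_i)$.

By 1.2.1 (ii), $D_i$ has degree $b-b=0$ for $i\ge1$, and $D_0$ has degree $-sb-b+md=0$. So there is a rational function $\phi_i$ on the line $V(L_i)$, defined over $K$, with divisor $-D_i$. Put $\theta_i=\phi_i\sigma_i'$.

By (5), formula (4) holds with $\kappa_q=(\phi_j\eta^{w_q})(q)\big/(\phi_i\xi^{-w_q})(q)$. ∎

### 2.3 Solving the equations

We use two standard facts on Picard schemes.

(a) Suppose a proper flat family of curves has connected, reduced geometric fibres with at most nodes. Then its $\operatorname{Pic}^0$ is represented by a smooth separated group scheme (Deligne; see [BLR, 9.4, Theorem 1]). It parametrizes the line bundles of degree zero on every component of every geometric fibre [BLR, 9.2].

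(b) For the curve $X_0$, this group is the torus of gluing constants at the nodes, modulo rescaling on the components [BLR, 9.2, Example 8]. If the constants on the edges of $\mathcal T$ are normalized to $1$, the remaining constants $\chi_q$ $(q\notin\mathcal T)$ identify it with $\mathbf G_m^g$.

**2.3.1 Theorem**

Let $K$ be an infinite field and $Z\subseteq\mathbf P^2_K$ a finite étale subscheme of degree $d$. Over $K((\varepsilon))$ there are a smooth curve $V(F)$ of degree $a$ and a form $G$ of degree $b$ that cuts out the divisor $mZ$ on $V(F)$.

Proof:
By 2.1.2, fact (a) applies to $\mathcal X$. By 2.2.2, $\mathcal N$ has degree zero on all components of the fibres over $\varepsilon=0$. The other fibres are smooth, and $\mathcal N$ has degree $md-ab=0$ on them. So $\mathcal N$ defines a section
$$\nu:\operatorname{Spec}B\to\operatorname{Pic}^0_{\mathcal X/B}.$$
We look for a $K[[\varepsilon]]$-algebra homomorphism $B\to K[[\varepsilon]]$ under which
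$$Y=h\qquad\text{and}\qquad\nu=0.\tag{6}$$

*1. The first condition modulo $\varepsilon$.* In a $K$-basis of $\mathcal K$, the condition $Y=h$ consists of $d$ equations. By (2), modulo $\varepsilon$ they read
$$\sum_{j=1}^r\frac{\rho_{0j}}{x-c_j}=h\quad\text{in }\mathcal K.\tag{7}$$
Write the left side as $Q(x)/\prod_{j=1}^r(x-c_j)$. Since $r=d+1$, the map $(\rho_{0j})\mapsto Q$ is a linear bijection onto the polynomials of degree at most $d$. Moreover $\rho_{0j}$ is a nonzero multiple of $Q(c_j)$.

Hence (7) is a linear system of rank $d$, with solutions $Q=Q_0+\lambda f$ for some $Q_0$ and arbitrary $\lambda\in K$. As $f(c_j)\ne0$ and $K$ is infinite, there is a solution with all $\rho_{0j}\in K^*$. Fix one, and put $\rho_q=1$ on the other edges of $\mathcal T$.

*2. The second condition modulo $\varepsilon$.* Rescale the $\theta_i$ so that the gluing constants on $\mathcal T$ become $1$. By (4), the scaling factors are constants times Laurent monomials in the $\rho_{q'}$ with $q'\in\mathcal T$. For $q\notin\mathcal T$ we have $w_q=1$, and therefore
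$$\chi_q(\nu)=\mu_q\,\rho_q^{-1}.\tag{8}$$
Here $\mu_q$ is an element of $K^*$ times a Laurent monomial in the variables belonging to $\mathcal T$.

So the equations $\chi_q(\nu)=1$ determine the remaining $\rho_q$ uniquely, as elements of $K^*$. We obtain a point $\rho^0\in T(K)$ at which (6) holds modulo $\varepsilon$.

*3. Lifting.* The zero section of the smooth scheme $\operatorname{Pic}^0_{\mathcal X/B}$ is flat over $B$. By Nakayama's lemma, near the point over $\rho^0$ its ideal is generated by $g$ elements that reduce to the $\chi_q-1$ modulo $\varepsilon$.

Thus in the completed local ring
$$\widehat B=K[[\varepsilon,\ \rho_q-\rho^0_q]]$$
the conditions (6) are given by $d+g$ elements of the maximal ideal. Modulo $\varepsilon$, their differentials at $\rho^0$ are linearly independent. Indeed, the $d$ equations (7) have rank $d$ and involve only variables from $\mathcal T$. By (8), each of the other $g$ equations involves exactly one variable outside $\mathcal T$, with nonzero derivative, and these $g$ variables are distinct.

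The quotient of $\widehat B$ by these elements is therefore a power series ring over $K[[\varepsilon]]$. Setting its variables equal to zero gives the required homomorphism.

*4. Conclusion.* Let $X$ be the fibre of $\mathcal X$ over the resulting $K((\varepsilon))$-point. It is smooth by 2.1.2. Since $Y=h$, the divisor $\mathcal Z$ restricts to $Z_\varepsilon$ on $X$.

The sheaf $\mathcal J$ is trivial on $X$, so $\nu=0$ means
$$\mathcal O_X(mZ_\varepsilon)\cong\mathcal O_X(b).$$
Here we use that a line bundle on a proper geometrically integral curve is trivial as soon as it becomes trivial over an extension field. Lemma 1.1.2 now gives $F$ and $G$ for $Z_\varepsilon$. Rescaling $y$ gives them for $Z$. ∎

## 3 Applications

### 3.1 Large fields

**3.1.1 Proposition**

Let $K$ and $Z$ be as in 2.3.1. There is a smooth, geometrically integral $K$-variety $U$ with the following properties:

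(i) $U$ has a $K((\varepsilon))$-point.

(ii) For every field extension $L/K$ with $U(L)\ne\emptyset$, there are forms $F,G$ over $L$, of degrees $a$ and $b$, such that $V(F)$ is smooth and $V(F,G)=Z$.

Proof:
In the affine $K$-space of all pairs of forms of degrees $a$ and $b$, the pairs described in (ii) form a constructible set $M$, by Chevalley's theorem. Theorem 2.3.1 provides a $K((\varepsilon))$-point of $M$. Let $M_0$ be the closure of its image, with the reduced structure.

The function field of $M_0$ embeds into the regular extension $K((\varepsilon))$ of $K$. So $M_0$ is geometrically integral. Its generic point lies in $M$, so some smooth dense open subset $U$ of $M_0$ is contained in $M$. The given point maps to the generic point of $M_0$ and hence lies in $U$. ∎

**3.1.2 Theorem**

Let $K$ be a large field. Every nonempty closed subset of $\mathbf P^2_K$ is the zero set of two forms over $K$. In particular, every closed point is a set-theoretic complete intersection.

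Proof:
Large fields are infinite. Let $Z$ be a nonempty finite closed subset with its reduced structure. In characteristic zero $Z$ is étale, and the variety $U$ of 3.1.1 has a $K$-point because $K$ is large. So $Z=V(F,G)$. In positive characteristic the same conclusion holds by 1.1.3.

Any other nonempty closed subset is of the form $V(H)$ or $V(H)\cup Z$ for a form $H$. In the second case it equals $V(HF,HG)$. ∎

### 3.2 Number fields

**3.2.1 Corollary**

Let $K$ be a number field and $P$ a closed point of $\mathbf P^2_K$ of degree $d$. Call an extension $L/K$ *admissible* if $P_L$ is the zero set of two forms over $L$ of degrees $a$ and $b$.

(i) Every completion $K_v$ is admissible.

(ii) For every finite set $\Sigma$ of places of $K$ there is a finite admissible Galois extension $L/K$ in which all places of $\Sigma$ split completely and over which $P_L$ is a single closed point.

(iii) The degrees of the finite admissible extensions have greatest common divisor $1$.

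Proof:
Let $U$ be the variety of 3.1.1 for $Z=P$.

(i) The variety $U$ has a point over $K_v((\varepsilon))$, and $K_v$ is large. So $U(K_v)\neq\emptyset$.

(ii) We use Moret-Bailly's theorem [MB]: if a smooth, geometrically integral $K$-variety has a $K_v$-point for every $v\in\Sigma$, then it has a point over a finite extension in which all $v\in\Sigma$ split completely. By passing to the Galois closure we may take this extension $L$ to be Galois.

Let $E$ be the Galois closure of the residue field of $P$. Before applying the theorem, enlarge $\Sigma$ so that, for each Galois subextension $E'\ne K$ of $E$, it contains a place that does not split completely in $E'$. This is allowed by (i). Then $L\cap E=K$. Hence $L$ and $E$ are linearly disjoint, and $P_L$ is irreducible.

(iii) Let $\overline U$ be a smooth projective compactification of $U$. The $K((\varepsilon))$-point of $U$ specializes to a $K$-point of $\overline U$. On a smooth variety, the greatest common divisor of the degrees of the closed points does not change on passing to a dense open subset [GLL, Proposition 6.8]. So this number is $1$ for $U$. ∎

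### 3.3 Space curves and Matlis duals

Kneser [Kn] showed that a space curve over an algebraically closed field is the intersection of three surfaces. His argument projects from a point of the curve. Theorem 3.1.2 lets us use a plane section in place of that point. The determinant in the following proof is the device of Barile and Terai [BT, proof of Theorem 1].

**3.3.1 Corollary**

Let $K$ be large and let $C\subseteq\mathbf P^3_K$ be a locally complete intersection curve. Then $C$ is the zero set of three forms over $K$.

Proof:
Let $R$ be the homogeneous coordinate ring of $\mathbf P^3_K$, and let $\ell$ be a linear form vanishing on no component of $C$. By 3.1.2, the set $C\cap V(\ell)$ is cut out in the plane $V(\ell)$ by two forms. Suitable powers of them lift to forms $f_1,f_2$ of equal degree that vanish on $C$.

By the theorem of Ferrand, Szpiro and Mohan Kumar [Sz], [MK], a locally complete intersection curve in $\mathbf A^3_K$ is the zero set of two polynomials. So there are forms $u_1,u_2$ of equal degree that define $C$ on $\ell\ne0$.

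For large $N$ we can write $f_i^N=\sum_j\beta_{ij}u_j$ with homogeneous $\beta_{ij}\in R_\ell$. Let $A$ be the matrix $(f_i\beta_{ij})$. We may assume that its entries have degree $n>0$. Put
$$H_i=f_i^{N+1}+\ell^nu_i\quad(i=1,2),\qquad H_3=\ell^{N'}\big(\det(\ell^nI+A)-\ell^{2n}\big),$$
where $N'$ is so large that $H_3\in(f_1,f_2)R$. All three forms vanish on $C$.

Conversely, consider a common zero. If $\ell=0$ there, then $f_1=f_2=0$, so the point lies on $C$. If $\ell\ne0$, then $H_3=0$ shows that $\ell^nI+A$ is invertible at the point. Since
$$(H_1,H_2)^t=(\ell^nI+A)(u_1,u_2)^t,$$
we get $u_1=u_2=0$, and again the point lies on $C$. ∎

**3.3.2 Corollary**

Let $K$ be large, $R=K[[x_0,x_1,x_2]]$, and let $I\subseteq R$ be the ideal of a nonempty finite subset of $\mathbf P^2_K$. Then $I$ contains two forms that are a regular sequence on $D(\mathrm H^2_I(R))$.

Proof:
The forms given by 3.1.2 are an $R$-regular sequence and generate $I$ up to radical. By [He, Corollary 1.1.4], every such sequence is regular on $D(\mathrm H^2_I(R))$. ∎

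## 4 Further topics

**4.1 Remark**

For a closed point of $\mathbf P^2_{\mathbf Q}$, a rational point on the variety $U$ of 3.1.1 would answer the original question. This variety has points over all completions and a zero-cycle of degree one, and its smooth compactifications have a rational point. But that point may lie on the boundary, and I have no argument that $U(\mathbf Q)$ is nonempty.

**4.2 Remark**

The proof uses that all nodes of a plane curve can be smoothed independently (2.1.1). This fails in general for complete intersection curves in $\mathbf P^n$ with $n\ge3$. The method therefore leaves the corresponding question for closed points of $\mathbf P^n$ open, even over local fields.
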